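\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\title[Sharp Wasserstein contractivity: a short proof]{A short proof of the sharp Wasserstein contractivity range for the porous medium equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Huang and Liu determined the exponents $p$ for which the equation
$\partial_tu=\Delta u^m$ on $\R^N$ is nonexpansive in the $p$-Wasserstein
distance. We give a simpler proof of their full theorem by using Kantorovich
potentials as test functions in the weak formulation. No smoothness of
solutions is needed. The threshold takes the form
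$\tr C\,\tr C^{-1}\le(N+\frac2{m-1})^2$, where $C$ is the Hessian of the cost,
and it comes from the Cauchy--Schwarz and Jensen inequalities.
\end{abstract}
\maketitle

\section{Introduction}

Fix $m>1$ and $N\ge2$. Let $S_t$ be the semigroup of the porous medium equation
$\partial_tu=\Delta u^m$ on probability measures on $\R^N$. Throughout,
\[
 a=m-1,\qquad k=N-1,\qquad n=N+\frac2a,\qquad
 \vartheta=\Big(\frac{1+Na}{m(1+ka)}\Big)^{1/2},\qquad
 p_\pm=\frac2{1\mp\vartheta}.
\]
In dimension one the flow is nonexpansive in every Wasserstein distance $W_p$
\cite{CGT,V05}. In all dimensions it is nonexpansive in $W_2$ (Otto
\cite{Otto}). V\'azquez \cite{V05} showed that this fails for large $p$ when
$N\ge2$, and asked for the exact range. Huang and Liu found it.

\begin{theorem}[Huang--Liu \cite{HL}]\label{main}\leavevmode
\begin{enumerate}
\item[(i)] If $p\in[p_-,p_+]$, then $W_p(S_t\mu,S_t\nu)\le W_p(\mu,\nu)$ for all
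$t\ge0$ and all probability measures $\mu,\nu$ with finite $p$th moment.
\item[(ii)] If $p\in[1,\infty]\setminus[p_-,p_+]$, there are radial probability
densities $u_0,v_0\in C_c^\infty(\R^N)$, positive on the same open ball and zero
outside it, such that $W_p(S_tu_0,S_tv_0)>W_p(u_0,v_0)$ for all sufficiently
small $t>0$.
\end{enumerate}
For $1\le p<\infty$, the condition $p\in[p_-,p_+]$ is equivalent to
\begin{equation}\label{crit}
 ka^2(p-2)^2\le4(p-1)(1+Na).
\end{equation}
\end{theorem}

To our knowledge the only earlier proof is the one in \cite{HL}. For (i), it
passes to a torus, smooths a transport path, and differentiates the flow with
respect to the path parameter. It then proves a gradient estimate for the adjoint
linearized equation and concludes by Hamilton--Jacobi duality. For (ii), it
differentiates radial quantiles in time, which requires parabolic regularity up
to $t=0$.

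\subsection*{What is new}
Our proof needs none of those steps. It stays on $\R^N$, involves only the two
weak solutions being compared, and uses one computation for both parts. Write
$\T_c(u,v)=\inf_\pi\int c(x-y)\,d\pi$, the infimum being over couplings of $u$
and $v$. If $\varphi,\psi$ are Kantorovich potentials and $T$ is the optimal map,
then formally
\[
 \frac d{dt}\T_c(u,v)=\int u^m\Delta\varphi+\int v^m\Delta\psi
 =\int u^m\,G\big(D^2c(x-Tx),DT\big)\,dx,
\]
where
\[
 G(C,M)=\tr\big(C(I-M)\big)+(\det M)^{-a}\tr\big(C(I-M^{-1})\big).
\]
The main new ingredient is Lemma~\ref{matrix}. It shows in a few lines that the
sign of $G$ is governed by the number $\kappa(C)=\tr C\,\tr C^{-1}$.
Sections~\ref{suff} and~\ref{nec} justify the two one-sided versions of the
formula that we need. The argument also covers costs that are neither radial nor
homogeneous.

\begin{theorem}\label{general}
Let $c\in C^2(\R^N)$ have a positive definite Hessian with $\kappa(D^2c)\le n^2$
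everywhere. Then $\T_c(S_tu_0,S_tv_0)\le\T_c(u_0,v_0)$ for all $t\ge0$ and all
bounded, compactly supported probability densities $u_0,v_0$.
\end{theorem}

For $p=2$, the reduction of the derivative of the cost to a pointwise inequality
appears in Bolley--Gentil--Guillin \cite{BGG} and Bolley--Carrillo \cite{BC}.
Our use of almost-everywhere Hessians follows McCann \cite{Mc} and
Cordero-Erausquin \cite{CE}. From \cite{HL} we keep the regularization of the
power function and the idea of pushing a density forward by a radial map. The
quadratic form studied there is, up to sign, the second-order term of $G$ at
$M=I$. We use no result of \cite{HL}.

\subsection*{Standard facts}
We use the following four classical results. The first two are also used in
\cite{HL}.

\smallskip
\noindent\textbf{(W) Weak solutions} \cite[Chs.~9 and 14]{V07}. Let $u_0$ be a
bounded, compactly supported probability density. The probability densities
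$u(t)=S_tu_0$ are uniformly bounded, continuous in $t\ge0$ with values in $L^1$,
and supported in a fixed compact set for bounded $t$. For smooth $f$,
\begin{equation}\label{weak}
 \int f\,(u(t)-u(s))=\int_s^t\!\!\int u(\sigma)^m\Delta f\,dx\,d\sigma .
\end{equation}

\noindent\textbf{(P) Measure data} \cite[Thm.~4]{Pierre}. If probability measures
$\mu_j$ converge weakly to a probability measure $\mu$, then
$S_t\mu_j\to S_t\mu$ weakly for each $t>0$.

\smallskip
\noindent\textbf{(K) Kantorovich duality} \cite[Thm.~5.10]{Vil}. Let $c$ be
continuous and let $u,v$ be probability densities on an open ball $B$. There are
continuous \emph{potentials} $\varphi,\psi$ on $\bar B$ with
\[
 \varphi(x)=\min_{y\in\bar B}\,[c(x-y)-\psi(y)],\qquad
 \psi(y)=\min_{x\in\bar B}\,[c(x-y)-\varphi(x)],
\]
and a coupling $\pi$ of $u,v$ concentrated on
$\Gamma=\{(x,y):\varphi(x)+\psi(y)=c(x-y)\}$. In particular
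$\T_c(u,v)=\int\varphi u+\int\psi v$. If $c\in C^2$, the two formulas show that
$\varphi$ and $\psi$ are semiconcave, that is, concave up to a multiple of $|x|^2$.

\smallskip
\noindent\textbf{(A) Alexandrov's theorem} \cite[Thm.~14.25]{Vil}. A semiconcave
function $\varphi$ on $B$ has a second-order Taylor expansion at almost every
$x$. At such a point, all supergradients $\zeta$ of $\varphi$ at $x'$ satisfy
$\zeta=\nabla\varphi(x)+D^2\varphi(x)(x'-x)+o(|x'-x|)$ as $x'\to x$. The function
$\Delta\varphi:=\tr D^2\varphi$ is locally integrable, and the distributional
Laplacian of $\varphi$ is at most $\Delta\varphi\,dx$.

\section{The matrix inequality}

Since $4(p-1)=p^2-(p-2)^2$ and $ka^2+1+Na=m(1+ka)$, condition \eqref{crit} says
that $|1-2/p|\le\vartheta$, that is, $p\in[p_-,p_+]$. Also $0<\vartheta<1$, so
$1<p_-<2<p_+<\infty$. For $1<p<\infty$ put $C_p=\diag(p-1,1,\dots,1)$. Then
$\kappa(C_p)=N^2+k(p-2)^2/(p-1)$, while $n^2=N^2+4(1+Na)/a^2$. Hence
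\begin{equation}\label{kappa}
 p\in[p_-,p_+]\iff\kappa(C_p)\le n^2 .
\end{equation}

\begin{lemma}\label{matrix}\leavevmode
\begin{enumerate}
\item[(a)] If $C,M$ are symmetric positive definite and $\kappa(C)\le n^2$, then
$G(C,M)\le0$.
\item[(b)] If $1<p<\infty$ and $\kappa(C_p)>n^2$, then $G(C_p,M)>0$ for some
$M=\diag(\alpha,\beta,\dots,\beta)$ with $\alpha>0$ and $\beta>1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Work in an orthonormal eigenbasis of $M$, and let $c_i>0$ be the diagonal entries
of $C$. Put $\theta=\frac a2\log\det M$ and write $M=\diag(e^{\xi_i-\theta})$. Then
\begin{equation}\label{cosh}
 \sum_i\xi_i=n\theta,\qquad
 G(C,M)=2e^{-\theta}\sum_ic_i(\cosh\theta-\cosh\xi_i).
\end{equation}
Every $\xi\in\R^N$ arises in this way, with $\theta=\sum\xi_i/n$.

(a) The Cauchy--Schwarz inequality for the matrices $C^{-1/2}$ and
$C^{1/2}\diag(\xi_i)$ gives $n^2\theta^2\le\tr C^{-1}\sum c_i\xi_i^2$. Therefore
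$\theta^2\le\sum c_i\xi_i^2/\sum c_i$. The function
$\cosh\sqrt s=\sum_js^j/(2j)!$ is increasing and convex for $s\ge0$. Jensen's
inequality gives $\cosh\theta\le\sum c_i\cosh\xi_i/\sum c_i$, so $G\le0$.

(b) Take $C=C_p$ and $\xi_i=\varepsilon/c_i$, the equality case of
Cauchy--Schwarz. For small $\varepsilon\ne0$,
\[
 e^\theta G(C_p,M)=\varepsilon^2\,\tr C_p^{-1}\,\big(\kappa(C_p)/n^2-1\big)
 +O(\varepsilon^4)>0 .
\]
Here $M=\diag(\alpha,\beta,\dots,\beta)$ with
$\log\beta=\varepsilon(1-\tr C_p^{-1}/n)$. We have $\tr C_p^{-1}\ne n$, since
equality would force $p<2$, hence $\tr C_p<N$ and $\kappa(C_p)<n^2$. So one of
the two signs of $\varepsilon$ gives $\beta>1$.
\end{proof}

\section{Contraction}\label{suff}

\begin{lemma}\label{static}
Let $c$ be as in Theorem~\ref{general}. Let $u,v$ be bounded probability
densities with compact support in $B$, and let $\varphi,\psi$ be their
potentials. Then $\int u^m\Delta\varphi+\int v^m\Delta\psi\le0$.
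\end{lemma}

\begin{proof}
For $\pi$-almost every $(x,y)\in\Gamma$, the points $x,y\in B$ are Lebesgue
points of $u,v$ respectively, and (A) applies to $\varphi$ at $x$ and to $\psi$
at $y$. Fix such a pair, put $C=D^2c(x-y)$, and define matrices $M,M'$ by
\[
 D^2\varphi(x)=C(I-M),\qquad D^2\psi(y)=C(I-M').
\]
Let $(x',y')\in\Gamma$ with $x'$ near $x$. The function $c(\cdot-y')-\psi(y')$
touches $\varphi$ from above at $x'$, so (A) gives
\[
 \nabla c(x'-y')=\nabla c(x-y)+C(I-M)(x'-x)+o(|x'-x|).
\]
Since $D^2c>0$, the map $\nabla c$ is a diffeomorphism onto an open set.
Inverting it, and arguing in the same way for $\psi$, we get on $\Gamma$
\begin{equation}\label{lin}
 y'-y=M(x'-x)+o(|x'-x|),\qquad x'-x=M'(y'-y)+o(|y'-y|).
\end{equation}
By (K), every $x'$ has a partner $y'$ in $\Gamma$. Hence $M'=M^{-1}$.

The function $c(\cdot-y)-\varphi$ is minimal at $x$, so the symmetric matrix
$CM=C-D^2\varphi(x)$ is positive semidefinite. It is also invertible. Thus
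$\tilde M=C^{-1/2}(CM)C^{-1/2}$ is symmetric positive definite. As
$\tilde M=C^{1/2}MC^{-1/2}$, we have $\det M>0$ and, by Lemma~\ref{matrix}(a),
$G(C,M)=G(C,\tilde M)\le0$.

Let $B_r$ be the ball of radius $r$ about $0$. Since $\pi$ is concentrated on
$\Gamma$, \eqref{lin} shows that the mass of $u$ in $x+B_r$ is at most the mass
of $v$ in $y+MB_{r+o(r)}$. Letting $r\to0$ gives $u(x)\le v(y)\det M$. Exchanging
the roles of $x$ and $y$ gives equality. Therefore
\[
 u(x)^a\Delta\varphi(x)+v(y)^a\Delta\psi(y)=u(x)^a\,G(C,M)\le0 .
\]
Integrate this against $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Fix $t_1>0$ and a ball $B$ such that the two solutions $u,v$ are supported in a
fixed compact subset of $B$ up to time $t_1$. Put $E(t)=\T_c(u(t),v(t))$. Let
$\varphi,\psi$ be the potentials at a time $t\in[0,t_1]$. Since
$\varphi(x)+\psi(y)\le c(x-y)$, for every $s\in[0,t_1]$ we have
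\[
 E(t)-E(s)\le\int\varphi\,(u(t)-u(s))+\int\psi\,(v(t)-v(s)).
\]
The oscillations of $\varphi$ and $\psi$ are at most that of $c$ on
$\bar B-\bar B$, so $E$ is continuous by (W).

For $s<t$, apply \eqref{weak} to mollifications of $\varphi$ and $\psi$, and pass
to the limit using the last sentence of (A). This gives
\[
 E(t)-E(s)\le\int_s^tF(\sigma)\,d\sigma,\qquad
 F(\sigma)=\int u(\sigma)^m\Delta\varphi+\int v(\sigma)^m\Delta\psi .
\]
The function $F$ is continuous by (W) and dominated convergence, and $F(t)\le0$
by Lemma~\ref{static}. So $E(t)-E(s)\le o(t-s)$ as $s\uparrow t$. For any
$\varepsilon>0$, the function $E(t)-\varepsilon t$ can therefore attain its
maximum over $[0,t_1]$ only at $t=0$. Hence $E(t_1)\le E(0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
For $\delta>0$, the Hessian of $c(z)=(\delta+|z|^2)^{p/2}$ is a positive multiple
of $I+(p-2)\,z\otimes z/(\delta+|z|^2)$. Up to a rotation this is $C_{\tilde p}$
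for some $\tilde p$ between $2$ and $p$. By \eqref{kappa}, Theorem~\ref{general}
applies. As $\delta\to0$ we have $c\to|z|^p$ locally uniformly, which proves (i)
for bounded, compactly supported densities. These are $W_p$-dense among measures
with finite $p$th moment. The general case follows from (P) and the weak lower
semicontinuity of $W_p$.
\end{proof}

\section{Growth}\label{nec}

Here we can write down smooth potentials, so we need only (W).

\begin{lemma}\label{radial}
Let $h:\R\to\R$ be even and convex with $h(0)=0$, and put $c(z)=h(|z|)$. Let
$d,w\in C_c^\infty(0,\infty)$. Assume that $w(r)$ is a subgradient of $h$ at
$d(r)$ for every $r$, and that $\tau(r)=r+d(r)$ satisfies $\tau'>0$. Put
$\alpha=\tau'(1)$, $\beta=\tau(1)$, $J=\alpha\beta^k$, and suppose that
\[
 \gamma:=w'(1)\Big(\frac{J^{-a}}\alpha-1\Big)+k\,w(1)\Big(\frac{J^{-a}}\beta-1\Big)>0 .
\]
Let $T(x)=\tau(|x|)x/|x|$. Then there are densities $u_0$ and $v_0=T_\#u_0$, of
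the kind described in Theorem~\ref{main}(ii), with
$\T_c(S_tu_0,S_tv_0)>\T_c(u_0,v_0)$ for all small $t>0$.
\end{lemma}

\begin{proof}
Define $\varphi(r)=-\int_0^rw$ and $\psi(\tau(r))=\int_0^rw\tau'$. Then
\[
 \varphi(r)+\psi(\tau(r))=\int_0^rwd'=h(d(r)).
\]
For fixed $r$, the locally Lipschitz function
$s\mapsto h(\tau(s)-r)-\psi(\tau(s))$ has derivative
$\tau'(s)[h'(\tau(s)-r)-w(s)]$ almost everywhere. Since $w(s)$ is a subgradient
of $h$ at $\tau(s)-s$, this derivative is $\le0$ for $s<r$ and $\ge0$ for $s>r$.
So the minimum is attained at $s=r$, and it equals $\varphi(r)$. Regard
$\varphi,\psi$ as radial functions on $\R^N$. They are smooth, and
\[
 \varphi(x)+\psi(y)\le h(|y|-|x|)\le c(x-y),\qquad\text{with equality if }y=T(x).
\]

For a smooth compactly supported density $u_0$ and $v_0=T_\#u_0$, it follows that
\[
 L(t):=\int\varphi\,S_tu_0+\int\psi\,S_tv_0\le\T_c(S_tu_0,S_tv_0),
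 \qquad\text{with equality at }t=0 .
\]
So it suffices to arrange $L'(0)>0$. By (W) and the change of variables $y=T(x)$,
\[
 L'(0)=\int u_0^m\Delta\varphi+\int v_0^m\Delta\psi=\int u_0^m\,g,\qquad
 g=\Delta\varphi+(\det DT)^{-a}(\Delta\psi)\circ T .
\]
On the unit sphere we have $\det DT=J$, $\Delta\varphi=-w'(1)-kw(1)$ and
$(\Delta\psi)\circ T=w'(1)/\alpha+kw(1)/\beta$. Thus $g=\gamma>0$ there.

Choose $R>1$ with $\supp d\subset(0,R)$. Take smooth radial functions
$\eta_1,\eta_2\ge0$, with $\eta_1\not\equiv0$ supported in $B_R\cap\{g>0\}$ and
$\eta_2$ positive exactly on $B_R$. Let $u_0$ be $\eta_1+\delta\eta_2$,
normalized to mass one. Then $\int u_0^mg>0$ for small $\delta>0$. The map $T$ is
a smooth radial diffeomorphism preserving $B_R$, so $v_0$ is also smooth, radial
and positive exactly on $B_R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Given $\alpha>0$ and $\beta>1$, choose a smooth $\tau$ with $\tau'>0$,
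$\tau(1)=\beta$ and $\tau'(1)=\alpha$, whose graph lies strictly above the
diagonal over $(\frac12,2\beta)$ and on the diagonal elsewhere. Arrange that
$d(r)=\tau(r)-r$ equals $e^{-1/|r-r_0|}$ just inside each endpoint $r_0$ of that
interval. Then every positive power of $d$ is smooth. We use such a $\tau$ in the
first two cases.

\emph{Case $1<p<\infty$.} By \eqref{kappa} we may take $\alpha,\beta$ and $M$
from Lemma~\ref{matrix}(b). Let $h(z)=|z|^p/p$ and $w=d^{p-1}$. Then
$w(1)=(\beta-1)^{p-1}$ and $w'(1)=(p-1)(\beta-1)^{p-2}(\alpha-1)$. So
$\gamma=(\beta-1)^{p-2}G(C_p,M)>0$, and Lemma~\ref{radial} applies.

\emph{Case $p=1$.} Take $\beta=2$ and $\alpha$ so small that $J^{-a}>2$. Let
$h(z)=|z|$, and take $0\le w\le1$ with $w=1$ on $\supp d$. Then
$\gamma=k(J^{-a}/2-1)>0$, and Lemma~\ref{radial} applies.

\emph{Case $p=\infty$.} Take $d$ with $0\le d\le D$, $d=D$ near $1$ and $d'>-1$,
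for some $D>0$. Then $\alpha=1$ and $J>1$. Let $h(z)=(|z|-D)_+$. Any $w$ with
$0\le w\le1$ supported in $\{d=D\}$ satisfies the subgradient condition. Choose
one with $w'(1)=-1$ and $w(1)>0$ so small that $\gamma>0$. By
Lemma~\ref{radial}, for small $t>0$,
\[
 0<\T_c(S_tu_0,S_tv_0)\le\big(W_\infty(S_tu_0,S_tv_0)-D\big)_+ .
\]
Since $|T(x)-x|\le D$, we conclude that
$W_\infty(S_tu_0,S_tv_0)>D\ge W_\infty(u_0,v_0)$.
\end{proof}

\end{document}
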